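\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}

\title[Nonuniqueness for the wave equation]{A short proof of nonuniqueness in inverse problems for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Liimatainen and Oksanen, according to which a smooth Lorentzian metric in dimension $n+1\ge 3$ need not be determined by a partial Dirichlet-to-Neumann map. The metrics are told apart by their total volume, following an idea of Daud\'e, Kamran and Nicoleau from the Riemannian case. Neither curvature nor rigidity of conformal maps is needed. The metrics obtained are pairwise non-isometric, and for disjoint data the source and receiver sets can be arbitrary.
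\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of the nonuniqueness theorems of Liimatainen and Oksanen \cite{LO}. We start with the case of a domain. Fix $n\ge 2$, $T>0$ and a bounded, connected, open set $\Omega\subset\R^n$ with smooth boundary, and put
\[
M=\overline\Omega\times[0,T],\qquad \Sigma=\p\Omega\times(0,T).
\]
The wave operator of a Lorentzian metric $g$ is
\[
\square_g u=-|g|^{-1/2}\p_a\big(|g|^{1/2}g^{ab}\p_b u\big),\qquad |g|=|\det(g_{ab})|.
\]
For the Minkowski metric $\eta=-dt^2+dx^2$ it equals $\p_t^2-\Delta$. If $g$ is conformal to $\eta$ and $u_0\in C_0^\infty(\Sigma)$, then exactly one $u\in C^\infty(M)$ satisfies
\begin{equation}\label{wave}
\begin{cases}
\square_g u=0&\text{in } M,\\
u=u_0&\text{on }\Sigma,\\
u=0,\ du=0&\text{on }\{t=0\}.
\end{cases}
\end{equation}
Sources on an open set $\Gamma_1\subset\Sigma$ and receivers on an open set $\Gamma_2\subset\Sigma$ give the partial Dirichlet-to-Neumann (DN) map
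\begin{equation}\label{DN}
\Lambda_g^{\Gamma_1,\Gamma_2}u_0=\p_\nu u|_{\Gamma_2},\qquad u_0\in C_0^\infty(\Gamma_1),
\end{equation}
where $\nu$ is the outward unit normal of $\Sigma$ in the metric $g$.

We call two metrics on $M$ \emph{isometric} if one is the pullback of the other by a diffeomorphism of $M$. The diffeomorphism is not required to fix any boundary point. In particular, non-isometric metrics are not related by the natural gauge of the inverse problem, which consists of the diffeomorphisms fixing $\Gamma_1\cup\Gamma_2$.

A \emph{lightlike hyperplane} is the zero set of a function
\begin{equation}\label{ell}
\ell(x,t)=(x-x_0)\cdot\theta-(t-t_0),\qquad (x_0,t_0)\in\R^{n+1},\quad \theta\in\R^n,\quad |\theta|=1.
\end{equation}

\begin{Theorem}[Domains, partial data]\label{thm_domain}
Let $\Gamma\subset\Sigma$ be open. Assume that some lightlike hyperplane meets the interior of $M$ and is disjoint from $\overline\Gamma$. Then there are smooth, pairwise non-isometric Lorentzian metrics $g_\lambda=c_\lambda\eta$ on $M$, $0\le\lambda<\infty$, with $g_0=\eta$ and
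\[
\Lambda_{g_\lambda}^{\Gamma,\Gamma}=\Lambda_\eta^{\Gamma,\Gamma}\quad\text{for all }\lambda.
\]
Furthermore, $\|c_\lambda\|_{L^\infty(M)}\to\infty$ as $\lambda\to\infty$.
\end{Theorem}

The second theorem concerns a smooth, connected Lorentzian manifold with boundary $(\mathcal M,g)$ of dimension $n+1\ge3$. The hypotheses are those of \cite{AFO,LO}:
\begin{itemize}
\item[(i)] $\p\mathcal M$ is timelike, that is, its normal is spacelike;
\item[(ii)] $\tau:\mathcal M\to\R$ is a smooth proper surjection with $g(d\tau,d\tau)<0$.
\end{itemize}
Given $T>0$, we now set
\[
M=\tau^{-1}([0,T]),\qquad \Sigma=\p\mathcal M\cap\tau^{-1}((0,T)).
\]
Note that $M$ is compact. With $\tau$ in place of $t$, problem \eqref{wave} is again uniquely solvable \cite[Th.~24.1.1]{H3}, and \eqref{DN} defines the DN map. The case of a domain corresponds to $\mathcal M=\overline\Omega\times\R$, $g=\eta$ and $\tau=t$.

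\begin{Theorem}[Manifolds, disjoint data]\label{thm_manifold}
Assume \textup{(i)} and \textup{(ii)}. Then there are $\varepsilon>0$ and smooth, pairwise non-isometric Lorentzian metrics $g_\lambda=c_\lambda g$ on $M$, $0\le\lambda<\varepsilon$, with $g_0=g$ and
\[
\Lambda_{g_\lambda}^{\Gamma_1,\Gamma_2}=\Lambda_g^{\Gamma_1,\Gamma_2}
\]
for all $\lambda$ and all disjoint open sets $\Gamma_1,\Gamma_2\subset\Sigma$.
\end{Theorem}

The families $\{g_\lambda:\lambda>0\}$ have all the properties asserted in \cite[Ths.~1.1 and 1.2]{LO}. The statements above are somewhat stronger. In \cite{LO} each metric is compared only with the background metric, only diffeomorphisms fixing the measurement sets are excluded, and the second theorem assumes $\Gamma_1\cup\Gamma_2\ne\Sigma$.

As in \cite{LO}, the metrics have the form
\begin{equation}\label{family}
g_\lambda=(1+\lambda F)^{p-2}g,\qquad p=\frac{2(n+1)}{n-1},
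\end{equation}
where $\square_gF=0$. Equality of the DN maps is a short computation, which we repeat in Section~\ref{sec_scaling}. Most of the work in \cite{LO} goes into excluding an isometry between $g_\lambda$ and $g$. For this purpose it is shown there that a conformal diffeomorphism fixing an open timelike piece of the boundary is the identity, a Lorentzian version of a theorem of Lionheart \cite{Li}. That proof uses the transformation laws of the Christoffel symbols and the Schouten tensor, a computation of jets in boundary normal coordinates, and uniqueness for a nonlinear system of differential equations along curves. A shorter argument for the flat case, still based on the Schouten tensor, is indicated in \cite[Sec.~4]{LO}. We replace all of this by the observation that the volume of $(M,g_\lambda)$ is a strictly convex function of $\lambda$.

The use of volume is due to Daud\'e, Kamran and Nicoleau \cite[proof of Th.~1.1]{DKN20}. They considered H\"older continuous Riemannian metrics of the same form as \eqref{family}, and inspected the second order term of the volume in the parameter. The same device appears in \cite[Sec.~5]{DHKN}. Our point is that it is insensitive to the signature, and that after a choice of sign it separates all members of the family. It does not reprove the rigidity theorem of \cite{LO}, which is of independent interest, but makes it unnecessary for the counterexamples.

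For Theorem~\ref{thm_domain} we use the same plane wave $F$ as \cite{LO}. For Theorem~\ref{thm_manifold} our choice is different. In \cite{LO} the wave $F$ is generated by a nonzero smooth boundary value vanishing on $\Gamma_1\cup\Gamma_2$. Such a boundary value exists only if $\Gamma_1\cup\Gamma_2$ is not dense in $\Sigma$, which is more than the stated hypothesis gives: consider $\Gamma_1=\Sigma\cap\{\tau<T/2\}$ and $\Gamma_2=\Sigma\cap\{\tau>T/2\}$. We generate $F$ by initial data instead, so that it vanishes on all of $\Sigma$. By the maximum principle, this choice has no counterpart for harmonic functions.

We close with some related work. The rescaling by a solution of the equation was introduced as a source of Riemannian counterexamples by Daud\'e, Kamran and Nicoleau, see \cite{DKN19}. Conformal gauges for Lorentzian disjoint data, with lower order terms, are discussed by Yi and Zhang \cite{YZ}. Oksanen and Sarkkinen \cite{OS} recently found counterexamples with full data on infinite cylinders. These rely on a different mechanism, namely a region that cannot send signals to the boundary or cannot receive them from it, and the metrics are distinguished by the critical values of their scalar curvatures. For a uniqueness result within a conformal class, under curvature bounds, see \cite{AFO}.

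\section{Conformal scaling by a wave}\label{sec_scaling}

In this section and the next, $(M,g)$ is as in either theorem. Functions are real valued and smooth up to the boundary. The following computation is known, see \cite[Prop.~1.1]{DKN19} and \cite[Prop.~2.2 and Sec.~4]{LO}.

\begin{Proposition}\label{prop_DN}
Let $f\in C^\infty(M)$ be positive, and suppose that
\[
\square_gf=0\ \text{ in }M,\qquad f=1\ \text{ on }\Gamma_1\cup\Gamma_2,\qquad \p_\nu f=0\ \text{ on }\Gamma_1\cap\Gamma_2.
\]
Then the metric $\tilde g=f^{p-2}g$ satisfies $\Lambda_{\tilde g}^{\Gamma_1,\Gamma_2}=\Lambda_g^{\Gamma_1,\Gamma_2}$.
\end{Proposition}

\begin{proof}
Since $(p-2)(n+1)/2=p$, we have for any positive $f$
\begin{equation}\label{density}
|\tilde g|^{1/2}=f^p|g|^{1/2},\qquad |\tilde g|^{1/2}\tilde g^{ab}=f^2|g|^{1/2}g^{ab}.
\end{equation}
As $f^2\p_b(u/f)=f\p_bu-u\p_bf$ and $g^{ab}$ is symmetric, it follows that
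\[
f^p\,\square_{\tilde g}(u/f)
=-|g|^{-1/2}\p_a\big(|g|^{1/2}g^{ab}(f\p_bu-u\p_bf)\big)
=f\,\square_gu-u\,\square_gf=f\,\square_g u.
\]
Let $u_0\in C_0^\infty(\Gamma_1)$. Then $u_0/f=u_0$ on $\Sigma$, and multiplying or dividing by $f$ preserves vanishing initial data. Hence $u$ solves \eqref{wave} for $g$ if and only if $u/f$ solves it for $\tilde g$. On $\Gamma_2$ we have $f=1$, so the two metrics have the same unit normal there, and
\[
\p_\nu(u/f)=\p_\nu u-u_0\,\p_\nu f\quad\text{on }\Gamma_2.
\]
The last term is zero, because $u_0=0$ outside $\Gamma_1$ and $\p_\nu f=0$ on $\Gamma_1\cap\Gamma_2$.
\end{proof}

\section{Volume of the scaled metrics}\label{sec_volume}

Let $dV_g=|g|^{1/2}|dx^0\cdots dx^n|$ be the volume density of $g$. The total volume $\int_MdV_g$ is finite since $M$ is compact. By the change of variables formula, isometric metrics have the same total volume, whatever their signature.

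\begin{Proposition}\label{prop_volume}
Let $F\in C^\infty(M)$ satisfy $F\not\equiv0$ and $\int_MF\,dV_g\ge0$. Let $\varepsilon\in(0,\infty]$ be such that $1+\lambda F>0$ on $M$ for $0\le\lambda<\varepsilon$. Then the metrics $g_\lambda$, $0\le\lambda<\varepsilon$, given by \eqref{family} are pairwise non-isometric.
\end{Proposition}

\begin{proof}
By \eqref{density}, the volume of $(M,g_\lambda)$ is $V(\lambda)=\int_M(1+\lambda F)^p\,dV_g$. Since $p>1$,
\[
V'(0)=p\int_MF\,dV_g\ge0,\qquad
V''(\lambda)=p(p-1)\int_M(1+\lambda F)^{p-2}F^2\,dV_g>0.
\]
Thus $V$ is strictly increasing on $[0,\varepsilon)$.
\end{proof}

\section{Construction of the metrics}

It remains to choose the wave $F$ in \eqref{family}.

\begin{proof}[Proof of Theorem~\ref{thm_domain}]
Write the hyperplane as $\{\ell=0\}$ with $\ell$ as in \eqref{ell}. By compactness, $|\ell|>\delta$ on $\overline\Gamma$ for some $\delta>0$. Take $H\in C_0^\infty(\R)$ supported in $(-\delta,\delta)$ with $H\ge0$ and $H(0)=1$, and put $F=H\circ\ell$. Then
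\[
\square_\eta F=(1-|\theta|^2)\,H''\circ\ell=0.
\]
Moreover, $F\ge0$, $F=0$ near $\Gamma$, and $F(q)=1$ at a point $q\in M$ lying on the hyperplane. Define $g_\lambda$ for all $\lambda\ge0$ by \eqref{family} with $g=\eta$. Proposition~\ref{prop_DN}, with $f=1+\lambda F$ and $\Gamma_1=\Gamma_2=\Gamma$, shows that the DN maps agree. Proposition~\ref{prop_volume}, with $\varepsilon=\infty$, shows that the metrics are pairwise non-isometric. Finally, $c_\lambda(q)=(1+\lambda)^{p-2}\to\infty$ since $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_manifold}]
Solve the wave equation with zero boundary value and nonzero initial data supported away from the boundary. This gives $F\in C^\infty(M)$ with
\begin{equation}\label{F}
\square_gF=0\ \text{ in }M,\qquad F=0\ \text{ on }\Sigma,\qquad F\not\equiv0,
\end{equation}
see Lemma~\ref{lem_F}. Replacing $F$ by $-F$ if necessary, we may assume that $\int_MF\,dV_g\ge0$. Let $\varepsilon=1/\max_M|F|$, and define $g_\lambda$ for $0\le\lambda<\varepsilon$ by \eqref{family}. These metrics are pairwise non-isometric by Proposition~\ref{prop_volume}. The function $f=1+\lambda F$ equals $1$ on all of $\Sigma$, so Proposition~\ref{prop_DN} applies whenever $\Gamma_1\cap\Gamma_2=\emptyset$.
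\end{proof}

\appendix
\section{Waves with nonzero initial data}

The existence of $F$ in \eqref{F} is a standard fact about the mixed problem. For completeness we deduce it from the theorem that is already needed to define the DN map. Since $d\tau$ is timelike, $\square_g$ is strictly hyperbolic with respect to the level sets of $\tau$. Under (i) and (ii), the smooth case of \cite[Th.~24.1.1]{H3} therefore gives the following.

\begin{itemize}
\item[(W)] If $h\in C^\infty(\mathcal M)$ and $v_0\in C^\infty(\p\mathcal M)$ vanish for $\tau<0$, then there is a unique $v\in C^\infty(\mathcal M)$ that vanishes for $\tau<0$ and satisfies $\square_gv=h$ and $v|_{\p\mathcal M}=v_0$.
\end{itemize}

\begin{Lemma}\label{lem_F}
Under \textup{(i)} and \textup{(ii)} there is $F\in C^\infty(M)$ satisfying \eqref{F}.
\end{Lemma}

\begin{proof}
The hypersurface $\{\tau=0\}$ is nonempty and spacelike. It is transversal to the timelike boundary, so it contains an interior point of $\mathcal M$. Around this point take a chart, disjoint from $\p\mathcal M$, with coordinates $(\tau,y)\in(-r,r)\times U$. Fix a nonzero $w_0\in C_0^\infty(U)$ and let $w_1=0$.

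We look for $w$ with $\p_\tau^kw|_{\tau=0}=w_k$ such that $\square_gw$ vanishes to infinite order at $\tau=0$. The coefficient of $\p_\tau^2$ in $\square_g$ is $-g(d\tau,d\tau)\neq0$. Hence the condition $\p_\tau^k\square_gw|_{\tau=0}=0$ determines $w_{k+2}$ as a linear differential expression in $w_0,\dots,w_{k+1}$. All the $w_k$ defined in this way are supported in $\operatorname{supp}w_0$, and Borel's lemma \cite[Th.~1.2.6]{H1} gives $w\in C_0^\infty((-r,r)\times U)$ with these derivatives. Extend $w$ by zero to $\mathcal M$.

The function $h$ that equals $\square_gw$ for $\tau\ge0$ and $0$ for $\tau<0$ is smooth. Let $v$ be given by (W) with this $h$ and $v_0=0$. Then $F=(w-v)|_M$ solves $\square_gF=0$, vanishes on $\Sigma$, and equals $w_0\not\equiv0$ at $\tau=0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AFO}
S.~Alexakis, A.~Feizmohammadi, and L.~Oksanen.
Lorentzian Calder\'on problem under curvature bounds.
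\emph{Invent. Math.}, 229(1):87--138, 2022.

\bibitem{DHKN}
T.~Daud\'e, B.~Helffer, N.~Kamran, and F.~Nicoleau.
Global counterexamples to uniqueness for a Calder\'on problem with $C^k$ conductivities.
arXiv:2406.14063, 2024.

\bibitem{DKN19}
T.~Daud\'e, N.~Kamran, and F.~Nicoleau.
On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets.
\emph{Ann. Henri Poincar\'e}, 20:859--887, 2019. arXiv:1701.09056.

\bibitem{DKN20}
T.~Daud\'e, N.~Kamran, and F.~Nicoleau.
On non-uniqueness for the anisotropic Calder\'on problem with partial data.
\emph{Forum Math. Sigma}, 8:e7, 2020. arXiv:1901.10467.

\bibitem{H1}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Springer, 1983.

\bibitem{H3}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators III}.
Springer, 1985.

\bibitem{LO}
T.~Liimatainen and L.~Oksanen.
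Counterexamples to inverse problems for the wave equation.
\emph{Inverse Probl. Imaging}, 16(2):467--479, 2022.
Our comments and numbering refer to arXiv:2101.10740.

\bibitem{Li}
W.~R.~B. Lionheart.
Conformal uniqueness results in anisotropic electrical impedance imaging.
\emph{Inverse Problems}, 13:125--134, 1997.

\bibitem{OS}
L.~Oksanen and M.~Sarkkinen.
Counterexamples to the Lorentzian Calder\'on problem.
arXiv:2604.20320, 2026.

\bibitem{YZ}
Y.~Yi and Y.~Zhang.
The Dirichlet-to-Neumann map for Lorentzian Calder\'on problems with data on disjoint sets.
arXiv:2505.13676, 2025.

\end{thebibliography}

\end{document}
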